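# A SYMPLECTIC SZPIRO INEQUALITY INDEPENDENT OF THE FIBER GENUS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We bound the number of vanishing cycles of a semistable Lefschetz fibration that lie in any given monodromy-invariant family of curves. In place of the fiber genus, the bound involves only the largest number of disjoint curves in the family. This gives analogs of the Rademacher function, and lower bounds for stable commutator lengths of Dehn twists, in arbitrary subgroups of mapping class groups.

## 1. Introduction

Szpiro's inequality [18] says that a non-trivial semistable elliptic fibration with $D$ singular fibers over a curve of genus $g$ has at most $6(2g-2+D)$ critical points. Beauville [3] extended it to algebraic fibrations of any fiber genus $h$. Symplectic versions were found by Amorós et al. [1] in genus one, and by Bogomolov et al. [8] for certain hyperelliptic pencils. The general symplectic case is due to Braungardt and Kotschick [9]. They bounded the number of critical points by $6(3h-1)(g-1)+6hD$ if $g\geq1$, and by $6h(D-1)$ if $g=0$. Growth with $h$ is unavoidable, because the stable commutator length of a nonseparating Dehn twist has order $1/h$, see [13, 15, 11].

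The aim of this paper is to show that the fiber genus matters only because it leaves room for many disjoint vanishing cycles. Let $\mathcal C$ be any family of curves on the fiber which is invariant under the monodromy, for example the orbit of one vanishing cycle. Suppose that at most $m$ members of $\mathcal C$ can be pairwise disjoint. We prove that the number of critical points with vanishing cycle in $\mathcal C$ is at most
$$C\,m^5\,(2g-2+D),$$
where $C$ is an absolute constant. See Theorem 8 and Corollary 9. For the family of all curves this is weaker than [9]. Its point is that it bounds each orbit of vanishing cycles separately, uniformly over all fibers and all monodromy groups.

The closest earlier work is that of Bestvina, Bromberg and Fujiwara [6]. They construct quasimorphisms from subsurface projections after passing to a subgroup in which any two curves in an orbit intersect, which is the situation $m=1$. The index of that subgroup depends on the genus, and so do the resulting estimates. Here disjoint curves are dealt with directly.

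Section 2 collects estimates for twisting numbers. Section 3 takes place entirely on the base, where we use the Robinson–Schensted correspondence to bound how often the paths in a partially ordered system can change neighbours. In Section 4 we follow the twisting out of the singular fibers along such a system. This proves the inequality, from which we deduce the statements about quasimorphisms and commutator lengths.

## 2. Vanishing cycles and twisting numbers

Let $F$ be a closed oriented hyperbolic surface of genus $h\geq2$, with mapping class group $\mathrm{Mod}(F)$. A *curve* is a simple closed geodesic, identified with its isotopy class. Two curves *cross* if they are distinct and intersect. A *multitwist* is a product of powers of Dehn twists along disjoint curves. Its non-zero exponents, and the curves carrying them, are determined by the mapping class.

As in [9], a Lefschetz fibration may have many critical points in one fiber, and it is *semistable* if it is relatively minimal. The monodromy around a singular fiber is then a multitwist, and the exponent of a curve is the number of critical points having that curve as vanishing cycle.

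**Definition 1.** The *width* of a non-empty set $\mathcal C$ of curves is the largest number of pairwise disjoint members of $\mathcal C$. For a multitwist $T$, we write $k_{\mathcal C}(T)$ for the sum of its exponents on the curves in $\mathcal C$.

Let $\tilde c$ be an oriented lift of a curve $c$ to the hyperbolic plane. Orthogonal projection to $\tilde c$ identifies each of the two complementary arcs at infinity with $\mathbb R$. We scale so that the generator $\delta$ of the stabiliser of $\tilde c$ acts by adding $1$. The *twist* of a geodesic crossing $\tilde c$ is the difference of the coordinates of its two endpoints, with the sign for which a positive Dehn twist along $c$ increases it. For each curve $a$ crossing $c$ we choose a lift crossing $\tilde c$, and denote its twist by $\tau_c(a)$.

**Lemma 2.** *These numbers have the following properties.*

1. *If $a$ and $b$ cross $c$ but do not cross each other, then $|\tau_c(a)-\tau_c(b)|\leq1$.*
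2. *For $\phi\in\mathrm{Mod}(F)$, the values of $a\mapsto\tau_{\phi c}(\phi a)-\tau_c(a)$ lie in an interval of length $4$.*
3. *If a multitwist $T$ has exponent $k\neq0$ on $c$, then $|\tau_c(T^na)-\tau_c(a)-nk|\leq3$ for all $n\in\mathbb Z$.*
4. *If $a,c,c'$ cross pairwise, then $|\tau_c(a)-\tau_c(c')|\leq4$ or $|\tau_{c'}(a)-\tau_{c'}(c)|\leq4$.*
5. *For fixed $a$, only finitely many $c$ satisfy $|\tau_c(a)|>2$.*

*Proof.* If the twists of two geodesics differ by more than an integer $n$, then one of them crosses $n$ consecutive $\delta$-translates of the other. This proves the first claim. It also shows that the choice of a lift affects $\tau_c(a)$ by at most $1$.

A lift of $\phi$ induces on each arc at infinity an increasing homeomorphism of $\mathbb R$ commuting with the unit translation. The displacement of such a map varies by less than $1$. Allowing for the choice of lifts, we obtain the second claim.

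For the third, the lift of $T$ which is the identity on the complementary region adjoining $\tilde c$ on one side has fixed points in the corresponding arc. Its powers therefore move points of that arc by less than $1$. The lifts obtained from the two sides differ by $\delta^{\pm k}$.

If $|\tau_c(a)-\tau_c(c')|>4$, then a lift $\tilde a$ crosses three consecutive $\delta$-translates of a lift of $c'$, all of which cross $\tilde c$. Measure twists about the middle one. Each of the other two cuts off an interval at infinity which is disjoint from its translates, and so has length at most $1$. Both $\tilde a$ and $\tilde c$ end in these two intervals, so their twists differ by at most $2$. This gives the fourth claim.

Finally, if $|\tau_c(a)|>2$, the projections of $\tilde a$ and $\delta\tilde a$ to $\tilde c$ overlap in a segment longer than $c$. The distance between these two lifts then tends to zero as the length of $c$ tends to infinity. As $a$ has an embedded collar, the length of $c$ is bounded. □

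*Remark* 3. Lemma 2 is a version of standard facts about the annular projections of Masur and Minsky [17]. The fourth claim is Behrstock's inequality [5], and its proof follows an argument of Leininger, see [16]. The proofs are included to make clear that the constants do not depend on $F$.

## 3. Arcs and strands on the base

Throughout this section $\mathbb H^2/\pi$ is an oriented punctured hyperbolic surface, with an ideal triangulation having $t$ triangles. The words vertex, edge and triangle refer to the lifted triangulation of $\mathbb H^2$.

**Proposition 4.** *Let $\mathcal A$ be a $\pi$-invariant set of geodesics joining vertices, none of which is an edge. Suppose that no edge is crossed by $K+1$ pairwise crossing members of $\mathcal A$. Then $\mathcal A$ consists of at most $3K(K+1)t$ orbits.*

*Proof.* A *Knuth move* on a permutation exchanges two adjacent entries, provided that an entry next to the pair has its value between theirs. A *dual move* is a Knuth move on the inverse. We use the following consequences of the Robinson–Schensted correspondence, see [7, Chapter 6 and Appendix A3] and [14, Section 2].

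- (K1) Two permutations related both by Knuth moves and by dual moves are equal.
- (K2) A permutation with no decreasing subsequence of length $K+1$ is related by Knuth moves to a concatenation of at most $K$ increasing sequences. Dual moves preserve the positions of descents and the maximal length of a decreasing subsequence.
- (K3) If a dual move on the values $i,i+1,i+2$ applies to a permutation, then such a move applies to every Knuth equivalent permutation, and the results are Knuth equivalent.

*Step 1: Diagrams.* Consider a circle divided into arcs, called *ports*. A *diagram* is a finite set of chords with distinct ends, no chord having both ends in the same port. Only the cyclic order of the ends and their distribution among the ports matter. The *word* of a port is the permutation obtained by listing its chords counterclockwise and ranking their other ends clockwise. Two of these chords cross exactly when they form a decreasing pair.

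A *move* at a port exchanges two ends in that port according to a Knuth move on its word. Diagrams related by moves are *equivalent*. We write $\equiv_a$ for equivalence by moves at the port $a$ only.

If the two chords exchanged by a move at $b$ both end in another port $a$, then so does the third chord involved. Hence a move at $b$ changes the word of $a$ by a dual move or not at all.

Suppose $M\equiv_aM'$, and apply a move at $b\neq a$ to $M$. We claim that some move at $b$ applies to $M'$, with results again related by $\equiv_a$. If all three chords end in $a$, this is (K3). Otherwise the other ends of the three chords have the same relative order in $M$ and $M'$. Indeed, if two of them lie in $a$ they correspond to consecutive values in the word of $a$, and Knuth moves never exchange consecutive values. So the same move applies to $M'$, and it leaves the word of $a$ unchanged.

It follows that any equivalence can be rearranged so that all moves at $a$ come last.

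*Step 2: Gluing.* Divide the ports of a diagram $M$ into two arcs $U_1$ and $U_2$. Let $M_1$ be obtained by deleting the chords with both ends in $U_2$, and regarding $U_2$ as a single port $e$. Define $M_2$ symmetrically. We claim that the classes of $M_1$ and $M_2$ determine that of $M$.

Let $M'$ be another diagram with $M_i'$ equivalent to $M_i$ for $i=1,2$. A move of $M_1$ away from $e$ is also a move of $M$. As in Step 1, it changes $M_2$ by a move at $e$ or not at all. Using the rearrangement of Step 1 first for $M_1$ and then for $M_2$, we may therefore assume $M_i\equiv_eM_i'$ for both $i$.

Now $M$ and $M'$ can differ only in the permutation describing the chords from $U_1$ to $U_2$. The two permutations are related by Knuth moves and by dual moves, so $M=M'$ by (K1).

*Step 3: Counting.* Take $n$ orbits in $\mathcal A$, give each a weight in $\{0,\dots,W\}$, and replace every geodesic by that many parallel copies. Separate the ends at each vertex so that geodesics sharing a vertex do not cross.

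For a finite polygon made of triangles, the geodesics meeting its interior form a diagram. It has one port for each side of the polygon and one for each corner of each of its triangles. By Step 2 and induction, its class is determined by the classes of the diagrams of the triangles. Moves preserve the number of chords joining two given ports, and each weight is such a number for a suitable polygon. Thus the weights are determined by the classes of $t$ diagrams, one for each orbit of triangles.

In a triangle, apply (K2) to the three sides in turn. Each side is then divided into at most $K$ blocks of consecutive ends whose chords do not cross. Each corner is a single such block, and its chords go to the opposite side. The resulting diagram is determined by the numbers of chords joining the $3K^2+3K$ possible pairs of blocks. These numbers are at most $cW$, with $c$ independent of $W$. Hence
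$$(W+1)^n\leq(cW+1)^{3K(K+1)t},$$
and the claim follows as $W\to\infty$. □

*Remark* 5. The use of tableaux to study crossings of chords is well established, see [12]. Bounds in the spirit of Proposition 4 were sought by Beeker and Lazarovich [4] for patterns of tracks. The proposition is only a tool here, and no priority is claimed for it.

A *corridor* is a finite non-trivial geodesic path in the dual tree, recorded by the sequence of edges it crosses. Its triangles are those between consecutive edges. An oriented corridor entering a triangle leaves it by the left or by the right side.

**Definition 6.** A *system of strands of width at most $m$* is an equivariant family of corridors, called strands, indexed by a free $\pi$-set with finitely many orbits, together with the following data. For every co-oriented edge there is a partial order on the strands containing it, where $s<s'$ is read as "$s'$ is to the left of $s$". These orders are $\pi$-invariant, are reversed with the co-orientation, have antichains of size at most $m$, and satisfy:

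$(*)$ If $s<s'$ at an edge and both strands continue through the triangle ahead, then either they leave by the same side and $s<s'$ there, or $s$ leaves on the right and $s'$ on the left.

**Proposition 7.** *Suppose that a system of strands of width at most $m$ has $N$ orbits. For every strand $s$ and each of its two orientations, one can equivariantly mark some triangles of $s$ so that:*

1. *every subcorridor of $s$ with at least two edges and no marked triangle is contained in a strand to the left of $s$;*
2. *the total number of marks modulo $\pi$ is at most $32mN+15m^5t$.*

*Proof.* All counts are modulo $\pi$. Say that $s'$ *covers* $s$ at an edge if $s<s'$ there with no strand in between. A *run* of an oriented strand $s$ is a maximal subcorridor along which some fixed $s'$ covers $s$. At each end, a run stops for one of three reasons:

- (a) $s$ and $s'$ leave the next triangle by different sides;
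- (b) $s$ or $s'$ ends;
- (c) both continue to the same edge, where a third strand lies between them.

In case (c) the third strand ends at that edge. Otherwise $(*)$ would force it to follow $s$ and $s'$ back into the run.

Call a triangle *bad* for $s$ if it lies just beyond an end of $s$, or if a run of $s$ stops there for reason (b) or (c). The first kind occurs $4N$ times. To count the others, fix an end of another strand and a co-orientation of its last edge, which can be done in $4N$ ways. The strands $s$ affected through (b) form an antichain. So do those affected through (c) which use a given second side of the triangle. Indeed, if $s_1<s_2$ were two of them, then $s_2$ would lie between $s_1$ and the strand covering it. There are thus at most $4N+12mN\leq16mN$ bad triangles.

The bad triangles cut $s$ into segments. In each segment, consider the intersections of the segment with runs of $s$, and retain those which are maximal under inclusion. We mark the following triangles of $s$:

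- the bad ones;
- those following an edge at which no strand is to the left of $s$;
- those following the last edge of a retained subcorridor.

The first assertion is then clear. Call a retained subcorridor *inner* if it contains neither end edge of its segment. As there are $3t$ co-oriented edges, the number of marks is at most
$$32mN+3mt+\#\{(s,R)\ :\ R\text{ is inner for }s\}. \tag{1}$$

An inner $R$ is a whole run which stops for reason (a) at both ends. Let $\alpha(R)$ be the geodesic joining the far vertices of the two triangles where it stops. It crosses exactly the edges of $R$.

We first show that a given oriented $R$ is inner for at most $m$ strands. Suppose it is inner for $s_1<s_2$. Both strands then contain the corridor $R^+$ obtained by adding the right-hand edge at each end of $R$. At an edge of $R$, choose $s'\leq s_2$ covering $s_1$. Inside the segment of $s_1$, the corresponding run can stop only where $s'$ leaves to the left. By $(*)$ this cannot happen while $s_2$ accompanies $s_1$. So this run contains $R^+$, contradicting the maximality of $R$.

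Next we show that at most $m^2$ pairwise crossing geodesics $\alpha(R)$ cross a given edge $e$. Co-orient $e$. Each such geodesic comes from a pair $s<s'$ which is a covering pair along $R$ and separates at both ends of $R$. By Dilworth's theorem the strands through $e$ form at most $m$ chains. Given more than $m^2$ pairwise crossing geodesics, we therefore find two for which $s_1\leq s_2$, and $s_1',s_2'$ are comparable or equal.

As these two geodesics cross, on one side of $e$ the endpoint of $\alpha(R_2)$ is strictly to the right of that of $\alpha(R_1)$. Follow the two runs in that direction. They cannot continue by different sides of a triangle, since $s_2$ would take the left one. Nor can $R_2$ stop first, since then $s_2$, and hence $s_1$, would pass to the right of the endpoint of $\alpha(R_2)$. So $R_2$ reaches the triangle where $R_1$ stops, and leaves it on the right. There $s_1'$ goes left and $s_2'$ goes right. Thus
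$$s_1\leq s_2<s_2'<s_1',$$
which is impossible because $s_1'$ covers $s_1$.

Proposition 4 with $K=m^2$ now shows that there are at most $6m^4t$ geodesics $\alpha(R)$. Each has two orientations, so the last term of (1) is at most $12m^5t$. □

## 4. The Szpiro inequality

We now prove the main result, allowing twists of both signs. Throughout, $C=16000$.

**Theorem 8.** *Let $S$ be a compact connected oriented surface of genus $g$ with $D\geq1$ boundary components, where $2g-2+D>0$. Let $\rho\colon\pi_1(S)\to\mathrm{Mod}(F)$ be a homomorphism sending the oriented boundary loops to multitwists $T_1,\dots,T_D$. If $\mathcal C$ is a $\rho$-invariant set of curves of width $m$, then*
$$\Bigl|\sum_{i=1}^Dk_{\mathcal C}(T_i)\Bigr|\leq C\,m^5\,(2g-2+D). \tag{2}$$

*Proof.* As we may reverse the orientation of $S$, it suffices to bound the sum from above.

*Step 1: Twisting numbers of vertices.* Regard the boundary components as punctures, and remove one more point $w$. Write the result as $\mathbb H^2/\pi$, and let $\pi$ act on curves through $\rho$. Enclose each original puncture in a loop based at $w$, join it to $w$, and complete to an ideal triangulation. Every triangle has at most one corner at an original puncture, and the number $t$ of triangles satisfies
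$$D\leq t=2(2g-1+D)\leq4(2g-2+D). \tag{3}$$

For a vertex $v$, let $\gamma_v$ be the generator of its stabiliser given by the boundary orientation. We fix the meaning of left and right so that $\gamma_v$ advances through the edges at $v$ with $v$ on the left. Let $P_v$ be the set of curves on which $\rho(\gamma_v)$ has non-zero exponent. It is empty if $v$ lies over $w$.

Choose a finite list of curves consisting of $P_v$ followed by curves disjoint from $P_v$, such that every curve not in $P_v$ crosses a member of the list. Since $\gamma_v$ fixes the list, this can be done equivariantly. Set $\tau_c(v)=\tau_c(a)$, where $a$ is the first member of the list crossing $c$, and set $\tau_c(v)=+\infty$ if $c\in P_v$.

Parts 2, 3 and 5 of Lemma 2 carry over to the finite values of these functions on vertices. Moreover, if $c$ and $c'$ cross, every vertex $x$ satisfies
$$|\tau_c(x)-\tau_c(c')|\leq4\quad\text{or}\quad|\tau_{c'}(x)-\tau_{c'}(c)|\leq4. \tag{4}$$
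To see this, take the first member of the list of $x$ crossing $c$ or $c'$. Apply part 4 of Lemma 2 if it crosses both, and part 1 otherwise.

*Step 2: Flows.* Choose a vertex $v$ over each original puncture. For each $c\in P_v\cap\mathcal C$ with exponent $k\geq27$ we define a *flow* with source $v$, curve $c$ and height function $\theta=\tau_c$.

By part 3 of Lemma 2, there is an edge $vu$ such that $\theta\leq0$ at $u$ and at all earlier neighbours of $v$. Co-orient this edge with $v$ on the left, and assign to it the interval $(0,k-7]$. Suppose an edge with left end $x$ and right end $y$ carries $(a,b]$, and let $z$ be the third vertex of the triangle ahead. Pass the part of the interval above $\theta(z)$ to the edge $xz$, and the rest to $zy$. Inductively, whenever $xy$ carries a non-empty interval $(a,b]$,
$$\theta(x)\geq b,\qquad\theta(y)\leq a. \tag{5}$$
The *core* of the flow is the rooted tree of edges carrying intervals of length at least $20$.

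Translate these flows by all elements of $\pi$, regarding different translates as different flows. By part 2 of Lemma 2, we can add a constant to the height function and to all intervals of each translate so that
$$|\theta-\tau_c|\leq2, \tag{6}$$
where $c$ is now the curve of that translate. On every edge of its core, $\tau_c$ is then larger at the left end than at the right end by at least $16$.

We claim:

$(**)$ *If the cores of two different flows with the same curve contain the same edge, then their intervals on that edge overlap in length at most $4$.*

Otherwise, by (5) and (6), there is a number $\lambda$ with the following property. Along the path by which either flow reaches the edge, $\tau_c\geq\lambda$ on the left and $\tau_c<\lambda$ on the right. This remains true if we extend the paths backwards indefinitely around their sources. In a triangle, an edge with this property determines the previous one. So the two paths coincide, and the flows have the same source $v$.

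The flows then differ by $\gamma_v^n$ with $n\neq0$. By part 3 of Lemma 2 and (6), their initial intervals differ by a translation within $7$ of $nk$. As these intervals have length $k-7$, they are disjoint. This contradiction proves $(**)$.

*Step 3: The cores are essentially finite.* Fix an edge, and consider the flows whose cores contain it and whose heights are finite at both its ends. By part 5 of Lemma 2 only finitely many curves occur, and by $(**)$ each occurs finitely often. Since $\pi$ acts freely on flows and has finitely many orbits of edges, each core has only finitely many edges with finite heights at both ends.

The other edges of a core form finitely many paths, each turning around a single vertex $v'$ with $c\in P_{v'}$. By (5) and part 3 of Lemma 2, such a path can be infinite only if the exponent of $c$ at $v'$ is negative, say $-k'$. Its interval is then eventually constant. We cut the path off at a late edge and call this end of the core *absorbed*.

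For fixed $v'$ and $c$, the intervals at absorbed ends overlap pairwise in length at most $4$, by $(**)$ applied before cutting. The element $\gamma_{v'}^n$ permutes them, translating each by an amount within $7$ of $-nk'$. Letting $n$ grow, we obtain
$$\sum(\text{length}-4)\leq k', \tag{7}$$
where the sum is over these ends modulo $\gamma_{v'}$. At every other outer end of a core, the interval has length less than $40$.

*Step 4: The number of strands.* Cut the cores at the triangles where they branch, and call the resulting corridors strands.

If a core with curve $c$ branches in a triangle, the values of $\tau_c$ at its vertices differ pairwise by at least $16$. At most one of them is within $4$ of any given number. So (4) shows that two crossing curves cannot both branch there. Two flows with the same curve cannot either, since both would enter by the edge joining the highest and lowest vertices, with intervals violating $(**)$.

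Thus at most $m$ cores branch in each triangle. There are at most $mD$ orbits of flows, so the number $N$ of orbits of strands satisfies
$$N\leq mD+2mt\leq3mt. \tag{8}$$

*Step 5: Ordering the strands.* Consider the strands through an edge $xy$. If two of them have crossing curves $c,c'$, then by (4) either
$$|\tau_c(x)-\tau_c(c')|\leq4\quad\text{and}\quad|\tau_{c'}(y)-\tau_{c'}(c)|\leq4, \tag{9}$$
or the same holds with $x$ and $y$ exchanged. In the second case $|\tau_c(x)-\tau_c(c')|\geq12$. In the first case we write $c<c'$, and say that $c'$ is nearer to $x$. By part 2 of Lemma 2, this relation is $\pi$-invariant.

It is also transitive. If $c<c'<c''$, then $|\tau_{c'}(c)-\tau_{c'}(c'')|\geq8$. By parts 1 and 4 of Lemma 2, the curves $c$ and $c''$ cross and $|\tau_c(c'')-\tau_c(c')|\leq4$. Hence $|\tau_c(x)-\tau_c(c'')|\leq8$, and $c<c''$.

We order strands with crossing curves in this way. To order strands with the same curve $c$, let $\lambda(s)$ be the midpoint of the last interval of $s$. The strand with larger $\lambda$ is declared nearer to the end of the edge where $\tau_c$ is larger. By $(**)$ the values of $\lambda$ for two such strands differ by at least $16$. By (6) an element of $\pi$ changes this difference by at most $8$, so this order is invariant too.

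We obtain a partial order in which incomparable strands have disjoint curves. Its antichains therefore have size at most $m$.

To check $(*)$, let $s'$ be nearer to $x$ than $s$, and suppose both continue through a triangle $xyz$. If they leave by the same side, their order is unchanged. This is clear for equal curves, and for crossing curves one of the two inequalities (9) persists.

It remains to exclude that $s$ leaves by $xz$ and $s'$ by $zy$. For crossing curves, $\tau_c(z)$ would be at least $16$ from $\tau_c(x)$, and $\tau_{c'}(z)$ at least $16$ from $\tau_{c'}(y)$. With (9), this contradicts (4). For equal curves it is impossible because $\tau_c$ is greater than $\lambda(s)$ on one side of any strand $s$, and less on the other.

The strands thus form a system of width at most $m$.

*Step 6: Accounting.* Along a strand $s$ with curve $c$, the interval $(a,b]$ shrinks. In the direction of the flow, $b$ can drop only to the height of a new left vertex, and $a$ can rise only to the height of a new right vertex. We call these the losses on the two sides of $s$. Each single loss is less than $20$, because the core does not branch inside a strand.

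Suppose a subcorridor of $s$ is contained in a comparable strand $s'$. We claim that along it the total loss on the side of $s'$ is at most $12$. By symmetry, assume this is the side of $b$.

If $s'$ has a curve $c'\neq c$, then by (9) and (6) all vertices on that side have height within $6$ of $\tau_c(c')$. By (5), $b$ starts at most $6$ above this number, and it never drops to more than $6$ below it.

If $s'$ has curve $c$ and interval $(a',b']$, then $b\leq b'-16$ on every common edge, by $(**)$. On the other hand the left vertex has height at least $b'-4$ for the flow of $s$. So there is no loss at all.

Now apply Proposition 7. By (8), the number of marks is $M\leq111m^5t$. An oriented strand with $r$ marks loses at most $20r+12(r+1)$ on its left. The total loss modulo $\pi$ is therefore at most $32M+24N$.

The initial length of a flow is the sum of its losses and of the lengths at the outer ends of its core. By (7), these ends contribute at most $40N$ plus the sum of the absolute values of the negative exponents on $\mathcal C$. In defining the flows we discarded at most $27$ from each of at most $mD$ positive exponents. Hence
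$$\sum_ik_{\mathcal C}(T_i)\leq27mD+32M+64N\leq3771\,m^5t,$$
and (2) follows from (3). □

**Corollary 9.** *Let $f\colon X\to B$ be a semistable Lefschetz fibration with fiber genus $h\geq2$, base genus $g$ and $D\geq1$ singular fibers. Let $\mathcal C$ be a monodromy-invariant set of curves of width $m$. Then the number $k_{\mathcal C}$ of critical points with vanishing cycle in $\mathcal C$ satisfies*
$$k_{\mathcal C}\leq C\,m^5\,(2g-2+D). \tag{10}$$

*Proof.* A non-trivial positive multitwist is neither the identity nor the inverse of a positive multitwist. So $D\geq3$ if $g=0$, and Theorem 8 applies to the monodromy over the complement of small disks around the critical values. □

*Remark* 10. Here are two families of small width. The curves cutting off genus $j\leq h/2$ have width at most $h/j$. So the number of vanishing cycles cutting off a given fixed proportion of the genus is bounded in terms of $g$, $D$ and that proportion alone.

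For $\ell\geq2$, the separating curves inducing a given splitting of $H_1(F;\mathbb Z/\ell)$ have width $1$, because two disjoint separating curves cobound a surface of positive genus. If the monodromy is trivial modulo $\ell$, each splitting therefore accounts for at most $C(2g-2+D)$ critical points.

In genus one, the topological proof of Szpiro's inequality amounts to a property of the Rademacher function: it is a quasimorphism which counts Dehn twists. Theorem 8 gives such a function for every invariant family of curves.

**Theorem 11.** *Let $G$ be any subgroup of $\mathrm{Mod}(F)$, and let $\mathcal C$ be a $G$-invariant set of curves of width $m$. There is a homogeneous quasimorphism $\Phi\colon G\to\mathbb R$ of defect at most $Cm^5$ such that $\Phi(T)=k_{\mathcal C}(T)$ for all multitwists $T\in G$. In particular,*
$$\mathrm{scl}_G(T)\geq\frac{|k_{\mathcal C}(T)|}{2Cm^5}. \tag{11}$$

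*Proof.* We use generalised Bavard duality [10, Section 2.6]. On null-homologous rational $1$-chains, scl is the infimum of $-\chi^-(S)/2n$ over surfaces $S$ bounding the chain $n$ times. The dual of the space of null-homologous real chains with this seminorm is the space of homogeneous quasimorphisms modulo homomorphisms, normed by twice the defect.

Extend $k_{\mathcal C}$ linearly to combinations of multitwists in $G$. It vanishes on the boundaries of disks and annuli. So Theorem 8 gives $|k_{\mathcal C}(z)|\leq2Cm^5\,\mathrm{scl}_G(z)$ for null-homologous rational combinations $z$, and by continuity for real ones.

By the Hahn–Banach theorem, some homogeneous quasimorphism of defect at most $Cm^5$ agrees with $k_{\mathcal C}$ on all these $z$. On the span of all multitwists, the difference factors through $H_1(G;\mathbb R)$. It can be removed by adding a homomorphism. □

**Corollary 12.** *Let $h\geq3$ and $\ell\geq2$, and let $G$ be the subgroup of $\mathrm{Mod}(F)$ acting trivially on $H_1(F;\mathbb Z/\ell)$. The Dehn twist along any separating curve $c$ satisfies*
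$$\frac1{2C}\leq\mathrm{scl}_G(t_c)\leq\frac12.$$

*Proof.* The lower bound follows from (11) and Remark 10. One side of $c$ has genus at least $2$, and in its mapping class group the boundary twist has stable commutator length $1/2$ by [2]. This twist is central, so passing to finite covers of bounding surfaces gives the same upper bound in the preimage of $G$. □

*Remark* 13. The bounds of [13, 9] give $\mathrm{scl}(t_c)\geq1/(18h-6)$ for every curve $c$. In any subgroup containing $t_c$, inequality (11) is stronger once the genus is large compared with the width of the orbit of $c$.

## 5. Final comments

The proofs use neither gauge theory nor the symplectic form. Theorem 8 therefore also applies to achiral Lefschetz fibrations, with critical points counted with sign. The argument is unchanged if $F$ has punctures and a complete hyperbolic metric of finite area, so the bounds are independent of the number of marked points as well.

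We have not found the optimal dependence on $m$. The exponent $5$ cannot be lowered below $1$: the nonseparating curves have width $3h-3$, and a nonseparating twist has stable commutator length at most $h/(4h^2+6h+2)$ by [11]. A bound linear in $m$ would recover the inequality of [9] up to a constant factor, and we do not know whether one holds. The only step of the proof whose cost exceeds $m^2$ is the count of inner runs in Proposition 7.
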